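\documentclass[10pt]{article}
\usepackage{amsmath}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}

\begin{document}

\begin{center}
{\bf Unitarity, color transparency and the two types of Cherenkov gluons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cherenkov gluons of two types have been predicted at LHC: soft ones due to
resonances, and hard ones due to the positive ratio $\rho$ of the real and
imaginary parts of the forward amplitude at high energies. For both types we
give a sharp bound on the effect of refraction in a finite absorbing medium of
any shape, transition radiation included. For the second type we then sum color
exchanges to all orders in opacity, in the two-gluon exchange model with a real
part. At $\rho=0.1$ refraction changes the gluon yield by about 5\% at most.
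For any $\rho$, the inclusive spectrum around the Cherenkov angle tends at high
energies to the Gunion--Bertsch spectrum, which is flat in rapidity. The
predicted ring of jets is absent in this limit.
\end{abstract}

Two observations have been attributed to Cherenkov gluons. One is the double
hump around away-side jets at RHIC \cite{rhic}, now usually explained by
triangular flow \cite{ar}. The other is a ring-like cosmic ray event at about
$10^{16}$ eV \cite{cr}, which led Dremin to introduce such gluons \cite{d79}.

In an infinite transparent medium with index of refraction $n$, a relativistic
parton radiates at $\cos\theta=1/n$. For gluons of energy $\omega$ in a dilute
medium of density $N$, the optical theorem for the forward amplitude $F$ gives
\begin{equation}
n-1=\frac{2\pi NF}{\omega^2}=\frac{(\rho+i)\Gamma}{2\omega},\qquad
\rho=\frac{\re F}{\im F},\qquad \Gamma=N\sigma_{tot}.  \label{n}
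\end{equation}
Hadronic amplitudes have $\rho>0$ just below resonances and at very high
energies, where $\rho\approx0.1$. On this basis Dremin predicted two types of
Cherenkov gluons at LHC \cite{d07} (see also \cite{rev}). The soft ones should
accompany triggered jets. The hard ones should come from forward moving partons
and form a ring of jets in inclusive data.

These predictions use $\re n$ alone. Absorption was later included for an
infinite uniform medium \cite{dklv} and, for photons, for a finite track
\cite{gr}. Majumder and Wang \cite{mw} combined a real permittivity with one
rescattering, neglecting damping. Radiation of a parton crossing a nucleus is
known to all orders in opacity for a purely imaginary amplitude
\cite{bdmpsz,all}, i.e., without the Cherenkov mechanism.

Here refraction, absorption and finite size are treated together. For both
types of gluons this gives the bound (\ref{harn}). For the high energy type we
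also include color exchange, and bound the total yield (\ref{tot}) and the
coherent wave (\ref{coh}). The main result is Eq.~(\ref{main}), which shows
that the inclusive spectrum has no ring. Each value of $\omega$ is treated
separately, so no law of dispersion is assumed.

We start with the quasi-Abelian description \cite{rev}, which is also used for
soft gluons with large $n$. The field of a prescribed current obeys
${\rm curl\,curl}\,{\bf E}-\omega^2\epsilon{\bf E}=i\omega{\bf j}$ with outgoing
boundary conditions. (A point charge is smeared, as usual.) Let
$\epsilon=\epsilon_1+i\epsilon_2$ equal 1 outside a bounded region, and let
\begin{equation}
\epsilon_1({\bf x})-1=p({\bf x})\,\epsilon_2({\bf x}),\qquad
\epsilon_2\ge0,\qquad |p({\bf x})|\le\rho_0 .
\end{equation}
In a dilute medium $p=\rho$. To isolate refraction, we compare this medium with
the purely absorbing one, $\epsilon'=1+i\epsilon_2$, whose quantities carry a
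prime. Form the vector $a=(\sqrt{\epsilon_2}\,{\bf E},\,\omega^{-1/2}{\bf e})$,
where ${\bf e}$ is the amplitude of the outgoing spherical wave. Up to a common
factor, the number of gluons absorbed or radiated is
\[
{\cal N}=\|a\|^2=\int\epsilon_2|{\bf E}|^2d^3x+
\frac1\omega\int|{\bf e}|^2d\Omega={\cal N}_{abs}+{\cal N}_{rad}.
\]
The difference of the two fields satisfies
$({\rm curl\,curl}-\omega^2\epsilon')({\bf E}-{\bf E}')=\omega^2p\epsilon_2{\bf E}$.
Multiply this by $({\bf E}-{\bf E}')^*$, integrate over a large ball and take
the imaginary part. The curl term leaves only the flux
$-\omega\int|{\bf e}-{\bf e}'|^2d\Omega$, and we get
\begin{equation}
\|a-a'\|^2=\re(a-a',ipa)=\re(a-a',ipa').  \label{bal}
\end{equation}
Here $p$ acts as zero on the second component of $a$, and the last equality
holds because $p$ is real. Completing the squares gives
\begin{equation}
\|a-(1+ip/2)a'\|=\tfrac12\|pa'\|,\qquad
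\|a'-(1-ip/2)a\|=\tfrac12\|pa\|.  \label{sph}
\end{equation}
The triangle inequality then yields, for any shape, density profile and
trajectory,
\begin{equation}
\frac1{K(\rho_0)}\le\frac{\cal N}{{\cal N}'}\le K(\rho_0),\qquad
K(\rho_0)=\left(\sqrt{1+\rho_0^2/4}+\rho_0/2\right)^2.  \label{harn}
\end{equation}
If $\epsilon$ depends only on the coordinate $z$ along the track, the transverse
momentum $\bk$ is conserved. The same argument, with fluxes through two planes,
then proves (\ref{harn}) for each $\bk$, that is, at each angle.

The constant cannot be improved. In a thick uniform slab with
$|\epsilon-1|\ll1$ the yield is proportional to
$\theta^2\epsilon_2/[(\theta^2-p\epsilon_2)^2+\epsilon_2^2]$ \cite{dklv}. Since
$K^{1/2}-K^{-1/2}=\rho_0$, the ratio in (\ref{harn}) equals $K^{\pm1}$ for
$p=\pm\rho_0$ and $\theta^2=K^{\pm1/2}\epsilon_2$.

The use of energy balance follows Yang et al. \cite{yang}, who bounded the
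radiation of electrons from above in terms of their unperturbed field.
Eq.~(\ref{harn}) is two-sided and refers to the exact absorptive yield. For
constant $p$ it can be viewed as Harnack's inequality in the complex
permittivity, a variable whose use is familiar from the theory of composites
\cite{mil}.

Thus a large $n$ does not by itself make a ring. A peak $P$ times higher than
the absorptive background requires
\begin{equation}
\rho_0\ge(P-1)/\sqrt P.  \label{crit}
\end{equation}
The estimates of \cite{d07} for soft gluons correspond to $n\approx3+i$, so that
$\rho_0\approx7/6$ and $P$ is at most about 3. The fit $\epsilon=9+2i$ of
\cite{dklv} allows $P$ up to 18. Rings of the first type are therefore limited
in height but not excluded.

Let us turn to the second type. An on-shell parton moves along the $z$-axis and
crosses a transversely uniform nucleus at rest, $0<z<L$. The profile
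$\Gamma(z)\ge0$ is arbitrary, and we write
\[
\tau(z)=\int_z^L\Gamma\,dz',\qquad \chi=\tau(0),\qquad
H=\frac{k^2+m^2}{2\omega},\qquad \psi_0=\frac{\bk}{k^2+m^2}.
\]
Here $\chi$ is the opacity, $\psi_0$ is the gluon cloud of the parton and $m>0$
is an infrared mass. Angles are small, and $\omega$ is well below the parton
energy. If the nucleus turns $\psi_0$ into $\psi$, the spectrum is
\begin{equation}
\omega\frac{dN_g}{d\omega\,d^2k}=\frac{\alpha_SC_R}{\pi^2}\,I(\bk),\qquad
I=\langle|\psi(L)-\psi_0|^2\rangle ,
\end{equation}
where $C_R$ is the Casimir of the emitter. The brackets denote the average over
the target and the initial color.

In the quasi-Abelian description $\phi=\psi-\psi_0$ obeys
$\partial_z\phi=-iH\phi+i\omega(n-1)(\psi_0+\phi)$. With (\ref{n}) this gives
\[
\phi(L)=-\tfrac12(1-i\rho)\,\psi_0\int_0^Ldz\,\Gamma\,
e^{-iH(L-z)-(1-i\rho)\tau/2},
\]
and hence
\begin{equation}
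|\phi(L)|^2\le(1+\rho^2)(1-e^{-\chi/2})^2\psi_0^2 .  \label{ab}
\end{equation}
Equality holds for a uniform slab at the Cherenkov angle,
\begin{equation}
k^2+m^2=\rho\,\Gamma\omega.  \label{ring}
\end{equation}
At the same $k$ and much smaller angles ($H\to0$) the spectrum reaches the
plateau $|1-e^{-(1-i\rho)\chi/2}|^2\psi_0^2\ge(1-e^{-\chi/2})^2\psi_0^2$. So at
given $\Gamma(z)$ and $\rho=0.1$, the escaping radiation exceeds this plateau by
at most 1\%. For large $\rho$ a pronounced ring would still be possible, with an
intensity of order $1/k^2$. We shall see that color removes it.

We use the two-gluon exchange model of \cite{bdmpsz,all}, at any $N_c$, and give
the exchange a real part. Charges $T_i$ at transverse positions ${\bf x}_i$,
crossing a layer $dz$, are multiplied by the unitary matrix
\begin{equation}
S=\exp\left(iX+\tfrac i2\rho\langle X^2\rangle\right),\qquad
X=\sum_iT_i^aA^a({\bf x}_i).  \label{S}
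\end{equation}
Here only the fields are averaged. They are Gaussian and independent in
different layers, with
\[
\langle A^a({\bf x})A^b({\bf y})\rangle=\delta^{ab}\,\frac{\Gamma dz}{N_c}\,
\tilde f({\bf x}-{\bf y}),\qquad
\tilde f({\bf r})=\int d^2q\,f(q)e^{i\bq\cdot{\bf r}}.
\]
The distribution $f$ of momentum transfers is normalized, non-increasing in $q$,
and lies between two positive multiples of $(q^2+\mu^2)^{-2}$. The standard
example is $f=\mu^2/[\pi(q^2+\mu^2)^2]$ \cite{gw}. Since
$\langle S\rangle=1-\frac12(1-i\rho)\langle X^2\rangle$, every color system has
a forward amplitude with the same ratio $\rho$. This is the universality on
which the prediction of \cite{d07} rests. A lone gluon has
$\langle X^2\rangle=\Gamma dz$ and exactly the index (\ref{n}). A similar
combination of color noise and a real potential is used for quarkonia \cite{ak}.

A radiated gluon, however, is accompanied by its emitter at some distance
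${\bf r}$. We divide out the $S$-matrix of the emitter alone. Its color rotation
commutes with the emission vertex and leaves the distribution of later fields
unchanged. On the pair it acts as $e^{iX_0}$ with $X_0=(T_e^a+T_g^a)A^a(0)$. To
order $dz$,
\[
e^{-iX_0}e^{iX}=1+iY-\tfrac12Y^2+\tfrac12[X_0,Y],\qquad
Y=T_g^a\,[A^a({\bf r})-A^a(0)].
\]
The commutator averages to zero, and $\langle Y^2\rangle=2\Gamma D\,dz$ with
$D=1-\tilde f({\bf r})$. In momentum space $D=1-M$, where $M$ is the convolution
with $f$. With $t=T_e^aT_g^a$, the real phase of the pair relative to the
emitter is, per unit length,
\[
\frac{\rho\Gamma}2\left(1+\frac{2t\tilde f}{N_c}\right)=
\frac{\rho\Gamma}2\left(1+\frac{2t}{N_c}\right)+\Gamma\hat pD,\qquad
\hat p=-\frac{\rho\,t}{N_c}.
\]
The first term on the right can be dropped. It vanishes in the color state
created by the vertex, where $t=-N_c/2$. Being a function of the total Casimir,
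it also commutes with the color averaged density matrix. For quark and gluon
emitters $\|\hat p\|\le|\rho|$. We arrive at the It\^o equation
\begin{equation}
d\psi=-iH(\psi-\psi_0)\,dz-\Gamma(1-i\hat p)D\psi\,dz+iY\psi,\qquad
\psi(0)=\psi_0 .  \label{ito}
\end{equation}

Split $\psi=\psi_0+\phi+\xi$, where $\phi$ is the coherent wave and $\xi$ has
zero mean over the fields. Then $I=|\phi|^2+w$ at $z=L$, with
$w=\langle|\xi|^2\rangle$. Introduce
\[
{\cal G}[u]=\int d^2q\,f(q)\,|u(\bk-\bq)-u(\bk)|^2=2\re u^\dagger Du-D|u|^2 ,
\]
so that $\langle|Y\psi|^2\rangle=\Gamma\langle{\cal G}[\psi]\rangle dz$. The
mean field stays in the color state of the vertex, and (\ref{ito}) gives
\begin{align}
\partial_z\phi&=-iH\phi-\Gamma(1-i\rho/2)\,D(\psi_0+\phi),  \label{phi}\\
\partial_zw&=-\Gamma Dw+\Gamma{\cal G}[\psi_0+\phi]
+2\Gamma\,\im\langle\xi^\dagger\hat pM\xi\rangle .  \label{w}
\end{align}
To first order in opacity $I=\chi G$, where $G={\cal G}[\psi_0]$ is the
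Gunion--Bertsch spectrum \cite{gb}. It contains neither $\rho$ nor $\omega$.

Eq.~(\ref{phi}) differs from its Abelian counterpart in two ways. First, the
color rotation of the emitter doubles the damping at large $r$, so that $\rho$
is replaced by $\rho/2$. (Arnold \cite{arn} found a related difference of phases
between pairs of lines in the amplitude and pairs across the cut.) Second,
refraction is multiplied by $D$ and vanishes at $r=0$, where the gluon is born.
This is color transparency \cite{ct}.

Consider the total yield. The first and last terms of (\ref{w}) integrate to
zero over $\bk$. Therefore $\int I\,d^2k=\|a\|^2$ with
$a=(\phi(L),\sqrt{2\Gamma D}\,(\psi_0+\phi))$, the second component being
integrated also over $z$. Let primes refer to $\rho=0$. The difference
$\Delta=\phi-\phi'$ obeys
$\partial_z\Delta=-(iH+\Gamma D)\Delta+\frac i2\rho\Gamma D(\psi_0+\phi)$.
Integrating $\partial_z\|\Delta\|^2$ over $z$, we recover (\ref{bal}) with
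$p=\rho/2$ on the second component and $p=0$ on the first. Hence, at any energy
and opacity,
\begin{equation}
\frac1{K(|\rho|/2)}\le\frac{dN_g/d\omega}{(dN_g/d\omega)_{\rho=0}}\le K(|\rho|/2).
\label{tot}
\end{equation}
For $\rho=0.1$ the factor is $K(0.05)\approx1.051$.

Next we bound the coherent wave, which contains the Cherenkov and transition
radiation proper. The fields $\psi_0$ and $\phi$ are radial, i.e., of the form
$(\bk/k)u(k)$. On the amplitudes $u$ the operator $M$ has the kernel
$\int d\alpha\cos\alpha\,f(|\bk-\bk'|)$, where $\alpha$ is the angle between
$\bk$ and $\bk'$. This kernel is non-negative because $f$ is non-increasing.

The amplitude of $h=D\psi_0$ is also non-negative. Indeed, $\psi_0$ is the
two-dimensional Coulomb field of the decreasing charge density
$f_m=m^2/[\pi(k^2+m^2)^2]$. By Gauss's law, $kh$ is the charge in the centered
disc of radius $k$, minus the average charge in the discs shifted by $\bq$. A
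centered disc holds the most charge.

Eq.~(\ref{phi}) is equivalent to
\[
\phi(z)=(1-i\rho/2)\int_0^zdz'\,\Gamma(z')\,
e^{-iH(z-z')-\tau(z')+\tau(z)}\,[M\phi(z')-h].
\]
Take moduli and iterate. With $b=\sqrt{1+\rho^2/4}$, we find that $|\phi|$ does
not exceed the solution of $\partial_zu=\Gamma(-u+bMu+bh)$, $u(0)=0$. This
solution is at most $b\int_0^\chi ds\,e^{(b-1)s}e^{-bsD}h$. Thus, for all $z$,
$\omega$, $k$ and all profiles,
\begin{equation}
|\phi|\le e^{(b-1)\chi}\,\bigl|(1-e^{-b\chi D})\psi_0\bigr| .  \label{coh}
\end{equation}
This becomes an equality at $z=L$ for $\rho=0$ and $\omega\to\infty$. The right
side has no resonance at (\ref{ring}), and $b-1\approx0.00125$ for $\rho=0.1$.

From now on $\mu=1$. By $C$ we denote constants that depend only on $f$, $m$,
upper bounds for $\chi$ and $|\rho|$, and the shape of the window introduced
below. By Gauss's law again, $k|(1-e^{-sD})\psi_0|$ is at most the probability
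that $|\bq_0+\bq_1+\dots+\bq_l|>k$. Here $\bq_0$ is distributed with $f_m$, the
others with $f$, and $l$ is Poissonian with mean $s$. One of the terms must
then exceed $k/(l+1)$, which has probability at most $C(l+1)^3/k^2$. Averaging
over $l$, and taking $l=1$ for $h$, we obtain
\begin{equation}
|\phi|,\ |h|\le C(1+k)^{-3}.  \label{cube}
\end{equation}
The coherent intensity is $O(k^{-6})$, in place of the $k^{-2}$ of (\ref{ab}).

The ring might still be carried by rescattered gluons. Our main result is that
it is not. Let $g(\bk)=g_1(k/Q)$, where $g_1\ge0$ is smooth, not identically
zero, and supported in an arbitrarily narrow fixed subinterval of $[1,2]$. Then,
for any $\rho$, any opacity and $Q\to\infty$,
\begin{equation}
\int gI\,d^2k=\chi\int gG\,d^2k\,
\left[1+O\!\left(\frac\mu Q\right)
+O\!\left(\frac{\mu^2L}\omega\ln\frac Q\mu\right)\right].  \label{main}
\end{equation}
The implied constants are of type $C$. In particular, they do not depend on
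$\omega$, $L$ or the profile. If the window is placed at the Cherenkov angle
(\ref{ring}), then $Q\propto\sqrt\omega$ and the whole correction is
$O(\omega^{-1/2})$.

The proof starts with a rough bound. Put $v^2=\ln(e+k)/(1+k)^4$. Then
\begin{equation}
Mv^2\le Cv^2,\qquad \int d^2q\,f(q)\,q\,v(\bk-\bq)\le Cv(\bk).  \label{conv}
\end{equation}
To see this, use $v(\bk-\bq)\le Cv(\bk)$ for $|\bk-\bq|>k/2$ and
$f\le C(1+k)^{-4}$ in the remaining disc. Also $G\le Cv^2$. Indeed, at large $k$
the transfers $q<k/2$ change $\psi_0$ by at most $Cq/k^2$, and their second
moment is $O(\ln k)$. The transfers $q>k/2$ have density $O(k^{-4})$ and total
probability $O(k^{-2})$, while $\psi_0^2$ has integral $O(\ln k)$ inside the
radius $k$ and is below $k^{-2}$ outside it. The disc $|\bk-\bq|<k/4$ alone
gives the opposite bound $G\ge v^2/C$ at large $k$. Hence
\begin{equation}
\int gG\,d^2k\ge\eta/C,\qquad \eta=Q^{-2}\ln Q.  \label{low}
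\end{equation}
By (\ref{cube}) and (\ref{conv}),
${\cal G}[\psi_0+\phi]\le2G+4M|\phi|^2+4|\phi|^2\le Cv^2$. The last term of
(\ref{w}) is at most $|\rho|\Gamma(w+Mw)$. So
$\partial_zw\le C\Gamma(w+Mw+v^2)$, and iteration with (\ref{conv}) gives
\begin{equation}
\langle|\psi-\psi_0|^2\rangle\le Cv^2\quad\mbox{for all }z.  \label{rough}
\end{equation}

Now we derive an exact formula for the window. From (\ref{ito}) and (\ref{phi}),
\begin{align*}
\partial_z\langle|\psi|^2\rangle&=-\Gamma D\langle|\psi|^2\rangle
+\bk\cdot\im\phi/\omega+J,\qquad
J=2\Gamma\,\im\langle\psi^\dagger\hat pM\psi\rangle,\\
\partial_z(2\psi_0\cdot\re\phi)&=\bk\cdot\im\phi/\omega
-2\Gamma\psi_0\cdot\{h+\re[(1-i\rho/2)D\phi]\}.
\end{align*}
Note that $I=\langle|\psi|^2\rangle-\psi_0^2-2\psi_0\cdot\re\phi$ and
$G=2\psi_0\cdot h-D\psi_0^2$. Integrate the first equation with the broadened
window $e^{-\tau D}g\equiv g+\delta$, integrate the second with $g$, and
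subtract. The result is
\begin{equation}
\int gI\,d^2k=\chi\int gG\,d^2k+\int_0^Ldz\,(R_1+R_2+R_3+R_4),  \label{exact}
\end{equation}
where, with all integrals taken over $\bk$,
\begin{align*}
R_1&=-\Gamma\int\psi_0^2\,D\delta,&
R_2&=\frac1\omega\int\delta\;\bk\cdot\im\phi,\\
R_3&=2\Gamma\,\re\Bigl[(1-i\rho/2)\int\phi\cdot D(g\psi_0)\Bigr],&
R_4&=\int(g+\delta)J .
\end{align*}

These terms are small because $D$ is small on smooth functions. Since $f$ is
even,
\[
\|Du\|\le\int d^2q\,f(q)\min\bigl(2\|u\|,\tfrac12q^2\|\nabla\nabla u\|\bigr)
\]
in both the maximum norm and the $L^1$ norm. Moreover
$\int f\min(1,q^2/Q^2)\,d^2q\le C\eta$, and $D$ commutes with derivatives. Each
$D$ acting on a function that varies on the scale $Q$ therefore brings a factor
$C\eta$. We have $\delta=-\int_0^\tau ds\,e^{-sD}Dg$, and $e^{-sD}$ is an
average over shifts. Consequently
\begin{gather*}
|\delta|+Q|\nabla\delta|+Q^{-2}\!\int|\delta|\le C\chi\eta,\qquad
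|D\delta|+Q^{-2}\!\int|D\delta|\le C\eta^2,\\
|D(g\psi_0)|\le C\eta/Q .
\end{gather*}
Splitting the first two integrals at $k=Q$ and using (\ref{cube}), we get
\[
|R_1|\le C\Gamma\eta^2\ln Q,\qquad |R_2|\le C\chi\eta\,\omega^{-1}\ln Q,\qquad
|R_3|\le C\Gamma\eta/Q .
\]

It remains to estimate $R_4$, the deflection of gluons by the real potential.
Because $\hat p$ is Hermitian, any real weight $u$ satisfies
\begin{equation}
\int uJ=\Gamma\int d^2k\,d^2k'f(|\bk-\bk'|)\,[u(\bk)-u(\bk')]\,
\im\langle\psi^\dagger(\bk)\hat p\,\psi(\bk')\rangle .  \label{anti}
\end{equation}
Expand in $\psi-\psi_0$. The term with two factors $\psi_0$ is real and drops
out. The linear terms contain the bounded $\psi_0$ times the integrable $\phi$.
The quadratic term is at most $Cv(\bk)v(\bk')$ by (\ref{rough}).

For $u=\delta$ the square bracket in (\ref{anti}) is at most
$C\eta|\bk-\bk'|/Q$. Since $\int fq$ and $\int v^2$ converge,
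$|\int\delta J|\le C\Gamma\eta/Q$. For $u=g$ the linear terms add up to
$\rho\Gamma\int\im\phi\cdot[gh-D(g\psi_0)]$, which is also at most
$C\Gamma\eta/Q$ in modulus. In the quadratic term the bracket is at most
$C|\bk-\bk'|/Q$, and it vanishes unless $\bk$ or $\bk'$ lies in the window. By
(\ref{conv}) this term is bounded by
$C\Gamma Q^{-1}\int_{Q<k<2Q}v^2\le C\Gamma\eta/Q$. Thus
$|R_4|\le C\Gamma\eta/Q$. Inserting the four bounds in (\ref{exact}) and using
(\ref{low}) proves (\ref{main}).

At fixed $k$ the interval $d\omega/\omega$ is an interval of rapidity. According
to (\ref{main}), jets are then distributed uniformly in rapidity, apart from the
slow energy dependence of the cross section. No angle is singled out, whatever
the sign or size of $\rho$.

Let us apply this to the cosmic ray event. In \cite{d07} the ring angle in the
target frame is $\theta\approx2.6\cdot10^{-4}$, and
$\re n-1=a_0\nu_h/\omega$ with $a_0\approx2\cdot10^{-3}$ GeV for $\rho=0.1$.
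Here $\nu_h$ is the number of scatterers per nucleon. Eq.~(\ref{n}) gives
$\Gamma\approx0.2\,\nu_h$ Fm$^{-1}$, or $\chi\approx2.8\,\nu_h$ across a lead
nucleus ($L=14$ Fm). The gluons of the ring would have
$k=2a_0\nu_h/\theta\approx15\,\nu_h$ GeV and
$\omega\approx6\cdot10^4\,\nu_h$ GeV. For $\nu_h=1$ and $\mu=0.5$ GeV the two
small parameters in (\ref{main}) are $0.03$ and $10^{-3}$. One could move the
ring down to $k\sim\mu$ by taking $\nu_h\sim0.03$. But then $\chi\sim0.1$, and
the leading term in opacity is again $\chi G$.

We have not computed the constants in (\ref{main}), so these numbers only
indicate the regime. The bounds (\ref{tot}) and (\ref{coh}) contain no unknown
constants. All three results concern one gluon emitted by one parton in the
model (\ref{S}). They do not cover resonant scattering, which is responsible
for the first type, or nonlinear effects in the projectile.

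Transition radiation at large $n$ was left open in \cite{d07}. It is contained
in ${\cal N}_{rad}$, and neither the sign nor the size of $\epsilon_1-1$ was
used in deriving (\ref{sph}). Projecting the first of Eqs.~(\ref{sph}) on the
waves escaping into any solid angle $\Omega$, we find
\begin{equation}
\left|\sqrt{{\cal N}_{rad}(\Omega)}-\sqrt{{\cal N}'_{rad}(\Omega)}\right|
\le\frac{\rho_0}2\sqrt{{\cal N}'_{abs}}\,.
\end{equation}
This does not give the spectrum itself, but it limits the Cherenkov and
transition radiation together, for any $n$ and any boundary.

In summary, the visibility of Cherenkov gluons is limited by the ratio of
refraction to absorption. Soft gluons in trigger experiments can form a ring of
a given contrast only if this ratio satisfies (\ref{crit}). For high energy
gluons it is small, color rotation halves it, and color transparency switches
refraction off at the distances where hard gluons are formed. Within two-gluon
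exchange, the positive real part of the forward amplitude gives no ring of hard
jets. A peak at a fixed angle in inclusive LHC data would call for another
mechanism.

\end{document}
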